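# A Classification of Group Strategyproof Linear Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear regression when agents with single-peaked preferences may misreport their responses. Chen, Podimata, Procaccia and Shah proved that generalized resistant hyperplane mechanisms are group strategyproof, and asked for a constructive characterization. We show that *every* continuous mechanism that always interpolates $d+1$ affinely independent data points is group strategyproof. These are exactly the group strategyproof mechanisms that are regression equivariant, and they correspond to the $0/1$ solutions of an explicit finite linear system. For designs in general position, individual strategyproofness and measurability already force an equivariant mechanism into this family. Without equivariance, we characterize group strategyproofness through *phantom functions*. Finally, on every design our finite family contains a most efficient group strategyproof mechanism. In general position that mechanism is optimal among all strategyproof ones, and for some other designs it is not.

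## 1 Introduction

When a regression model affects the people who supply its data, they may distort their reports to pull the fit towards themselves. A *strategyproof* mechanism removes this incentive for individuals, and a *group strategyproof* mechanism removes it for coalitions.

For fitting a constant, Moulin [16] described all such mechanisms. For fitting a hyperplane, only particular families are known. The main theorem of Chen, Podimata, Procaccia and Shah [4] provides one: choose $d+1$ well separated groups of agents, and make a prescribed order statistic of the residuals vanish in each group. These *generalized resistant hyperplane* (GRH) mechanisms are group strategyproof.

That paper asks three further questions. Which conditions, added to the requirement that $d+1$ residuals vanish, yield group strategyproofness? Is there a constructive characterization? Would it identify the most efficient mechanism?

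### 1.1 Our Model and Results

We use the model of [4]. The independent variables $x_i\in\mathbb R^d$, called the *design*, are public, and agent $i$ reports $y_i$. A mechanism is *equivariant* if adding an affine function to the responses adds the same function to the fit. This is the usual regression equivariance of statistics, and GRH mechanisms have it.

Our main result (Theorem 9) says that, for every design, the following classes coincide:

1. equivariant group strategyproof mechanisms;
2. equivariant, continuous, strategyproof mechanisms;
3. continuous mechanisms that always pass through $d+1$ data points with affinely independent $x_i$;
4. *certificate mechanisms*, a finite family defined by explicit linear equations.

The answer to the first question is therefore continuity. The main theorem of [4] is a special case, and no larger equivariant family exists. For designs in general position, "continuous" in item 2 can be weakened to "measurable". Neither measurability nor general position can be dropped from that statement.

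Without equivariance no finite list is possible. We show that a mechanism is group strategyproof if and only if it is a weakly continuous selection from finitely many phantom functions (Theorem 7).

For the third question, we prove that on every design some certificate mechanism is at least as efficient as every group strategyproof mechanism, equivariant or not. In general position it is at least as efficient as every strategyproof mechanism (Theorem 10). This last statement is false for some degenerate designs (Proposition 11).

### 1.2 Related Work

Perote and Perote-Peña [18] studied strategyproof simple regression, and Dekel, Fischer and Procaccia [7] proved that $L_1$ regression is group strategyproof. Besides GRH mechanisms, [4] treats weighted and regularized $L_1$ regression, and characterizes strategyproofness non-constructively, one agent at a time. Hossain and Shah [9] obtain further strategyproof mechanisms from equilibria of $L_q$ regression. Borzechowski et al. [3] give new proofs of the ham sandwich theorem related to GRH mechanisms.

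Huang, Pan, Mitzenmacher, Tambe and Chen [10] recently showed that the optimal efficiency ratio in the worst case over designs is $d+2$ (in our notation). They list the characterization problem as open. Our efficiency result concerns each design separately. Like their lower bounds, it averages over translations, an idea going back to the Hunt–Stein theorem. Jia [11] proves regularity and normalization theorems in a similar spirit for Euclidean facility location.

Several of our tools are borrowed.

- Lemma 1 is a version of uncompromisingness [2], combined with the known link between group strategyproofness and non-bossiness [1].
- Our linear system consists of the cocircuit equations of De Loera, Hoşten, Santos and Sturmfels [6], applied to the Gale dual of the design together with its negative. We prove what we need about it.
- Lemma 8(a) is the computation behind Stein's degrees of freedom; see [15] for quantile regression.
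- Lemma 8(b) uses classical arguments about higher differences [12].
- Section 3.3 uses the estimating equations of instrumental quantile regression [5], and a determinant condition of the kind studied in [17].

## 2 Model

Let $N=[n]$, $p=d+1$ and $m=n-p>0$. Let $X$ be the $n\times p$ matrix with rows $\bar x_i=(x_i,1)$. We assume it has rank $p$; otherwise restrict to the affine hull of the $x_i$. We identify a hyperplane $\beta$ with its vector of fitted values in $V=\{X\beta:\beta\in\mathbb R^p\}$.

**Mechanisms.** A mechanism is a map $f:\mathbb R^n\to V$, with residuals $r(y)=y-f(y)$. It is *equivariant* if $f(y+v)=f(y)+v$ for all $v\in V$.

**Incentives.** Agent $i$ has an arbitrary single-peaked preference over $f_i$ with peak $y_i$: on each side of the peak, closer is strictly better. A mechanism is *strategyproof* (SP) if no agent can ever gain by misreporting. It is *group strategyproof* (GSP) if no coalition can ever misreport so that all members are weakly better off and one is strictly better off.

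By [16] and [4, Theorem 14], $f$ is SP if and only if for all $i$ and $y_{-i}$ there are $\ell\le h$ in $[-\infty,\infty]$ with
$$f_i(t,y_{-i})=\operatorname{med}(t,\ell,h)\quad\text{for all }t\in\mathbb R.\tag{1}$$

**Bases.** A set of agents is *independent* if its rows of $X$ are linearly independent. A *basis* is an independent set of size $p$. The design is in *general position* if every $p$-set is a basis; for $d=1$ this means that the $x_i$ are distinct.

For a basis $B$, let $F_B(y)\in V$ be the fit agreeing with $y$ on $B$, and let $\rho_B(y)=y-F_B(y)$. A mechanism is *interpolating* if for every $y$ we have $f(y)=F_B(y)$ for some basis $B$.

For each $(p+1)$-set $A$ containing a basis, fix a nonzero $\lambda^A\in V^\perp$ supported in $A$. It is unique up to scaling, and for $k\in A$ we have $\lambda^A_k\ne0$ exactly when $A\setminus\{k\}$ is a basis. Let $H_A=(\lambda^A)^\perp$. For $j\notin B$, the functional $\rho_B(\cdot)_j$ has kernel $H_{B\cup\{j\}}$.

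A profile is *generic* if it lies on no $H_A$. The components of the set of generic profiles are *chambers*. A generic $y$ agrees with any $v\in V$ only on an independent set, because each minimal dependent set is the support of some $\lambda^A$.

**Signs.** For $\sigma\in\{-1,0,1\}^N$, let $\sigma^0$ be its zero set, and define the closed orthant
$$Q_\sigma=\{r\in\mathbb R^n: r_i=0\text{ for }i\in\sigma^0,\ \ \sigma_ir_i\ge0\text{ for all }i\}.$$

## 3 Families of Strategyproof Mechanisms

We give three nested families, starting with the largest.

### 3.1 Continuous Selections

**Lemma 1 (Sign Lemma).** *A mechanism $f$ is GSP if and only if, for every $y$, it is constant on the box $f(y)+Q_{\operatorname{sign}r(y)}$.*

*Proof.* Suppose the condition holds, and a coalition changes the profile from $y$ to $y'$, and the fit from $v$ to $v'\neq v$. The two boxes are disjoint, so for some $i$ their $i$-th sides $I_i\ni y_i,v_i$ and $I'_i\ni y'_i,v'_i$ are disjoint. Then $y_i\ne y'_i$, so $i$ is in the coalition. The side $I_i$ is either $\{y_i\}$ or the closed ray from $v_i$ through $y_i$. Since $v'_i\notin I_i$, agent $i$ is strictly worse off.

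Conversely, let $f$ be GSP, and obtain $y'$ from $y$ by moving $y_i$ within $I_i$. By (1), $f_i(y')=f_i(y)$. Suppose $f_j(y')\ne f_j(y)$ for some $j$. Give $j$ a preference with peak $y_j$ that ranks these two outcomes strictly. Then $\{i,j\}$ can manipulate at $y$ or at $y'$. Hence $f(y')=f(y)$, and we can move one coordinate at a time to any point of the box. ∎

**Definition 1.** A *phantom function* is a pair $(S,\varphi)$ with $S\subseteq N$ and $\varphi:\mathbb R^S\to V$. A mechanism *selects* from a family of phantom functions if, for every $y$, some member satisfies $f(y)=\varphi(y_S)$ and $f_i(y)=y_i$ for all $i\in S$.

**Definition 2.** A mechanism is *weakly continuous* if, for all $i$ and $y_{-i}$, the map $F(t)=f(t,y_{-i})$ has two properties: $F_i$ is continuous, and the restriction of $F$ to the closure of $\{t:F_i(t)\ne t\}$ is continuous.

Every continuous mechanism is weakly continuous.

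**Theorem 2.** *A weakly continuous mechanism that selects from finitely many phantom functions is GSP.*

*Proof.* Fix $i$ and $y_{-i}$. On the open set $U=\{t:F_i(t)\ne t\}$, the selected phantom function has $i\notin S$. So $F$ takes finitely many values on $U$, and it equals a constant $v$ on the closure of any given component $J$ of $U$.

We have $v_i\notin J$, and every finite endpoint $t$ of $J$ satisfies $t=F_i(t)=v_i$. Thus $J$ is one of the two open rays starting at $v_i$. Applying this one coordinate at a time gives the condition of Lemma 1. ∎

**Corollary 3.** *Every continuous interpolating mechanism is GSP and equivariant.*

*Proof.* Apply Theorem 2 to the pairs $(B,F_B)$. For $v\in V$, the continuous map $t\mapsto f(y+tv)-tv$ takes values in the finite set $\{F_B(y):B\text{ a basis}\}$, so it is constant. ∎

### 3.2 Certificate Mechanisms

A *certificate* is a sign vector $\sigma$ whose zero set is a basis $B$. It *accepts* $y$ if $\rho_B(y)\in Q_\sigma$, that is, if every other data point lies weakly on the prescribed side of the hyperplane through $B$. The accepted profiles form the full-dimensional cone $C_\sigma=V+Q_\sigma$. Acceptance is constant on chambers.

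A *wall* is a sign vector $\tau$ whose zero set $A$ has size $p+1$ and contains a basis. Its *extensions* are the certificates $\tau+\varepsilon e_k$ with $\varepsilon=\pm1$ and $\lambda^A_k\ne0$. The cone $C_\tau=V+Q_\tau$ spans $H_A$, and it is a facet of the cone of each extension. That cone lies on the side of $H_A$ given by $\operatorname{sign}(\varepsilon\lambda^A_k)$.

For a list $\mathcal L$ of certificates with indicator function $\chi$, the *imbalance* at $\tau$ is
$$\operatorname{imb}(\tau)=\sum_{k:\,\lambda^A_k\neq0}\operatorname{sign}(\lambda^A_k)\,\bigl(\chi(\tau+e_k)-\chi(\tau-e_k)\bigr).$$

**Definition 3.** A list is *valid* if every wall has imbalance zero and some generic profile is accepted by exactly one member. Its *certificate mechanism* finds a member $\sigma$ accepting $y$, and returns $F_{\sigma^0}(y)$.

By the next lemma, the generic profile may be fixed in advance. Valid lists are therefore the $0/1$ solutions of a linear system.

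**Lemma 4.** *Let $\nu(y)$ be the number of members of a list that accept $y$.*

*(a) If $y^*$ lies on exactly one of the hyperplanes $H_A$, then the jump of $\nu$ across it at $y^*$ is the sum, with suitable signs, of the imbalances of the walls $\tau$ with $y^*\in C_\tau$.*

*(b) If all walls whose cones meet an open convex set $U$ have imbalance zero, then $\nu$ is constant on the generic points of $U$.*

*Proof.* The facets of a cone $C_\sigma$ lie in distinct hyperplanes. So a cone containing $y^*$ has it either in its interior or on exactly one facet. In the latter case the cone covers exactly one side near $y^*$. Grouping these cones by facet gives (a). For (b), join two generic points by a path in $U$ that crosses the hyperplanes one at a time. ∎

**Theorem 5.** *The certificate mechanism of a valid list is well defined, continuous and interpolating. Hence it is GSP and equivariant. Different valid lists give different mechanisms.*

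*Proof.* By Lemma 4, every generic profile is accepted exactly once. The cones are closed, so every profile is accepted at least once.

Suppose some member accepts $y$ with residual $r$, and let $\mathcal L_r=\{\sigma\in\mathcal L:r\in Q_\sigma\}$. Every $\sigma\in\mathcal L_r$ satisfies $\rho_{\sigma^0}(y)=r$. Choose a ball $U$ around $y$ on which $\rho_{\sigma^0}(\cdot)_j\ne0$ for all $\sigma\in\mathcal L_r$ and all $j$ with $r_j\ne0$.

If a wall $\tau$ has an extension in $\mathcal L_r$ and $C_\tau$ meets $U$, then $r\in Q_\tau$. So all extensions of $\tau$ in $\mathcal L$ belong to $\mathcal L_r$, and $\tau$ has imbalance zero in $\mathcal L_r$. Since $\mathcal L_r$ accepts some generic point of $U$, Lemma 4(b) shows that it accepts all of them.

A second residual $r'\ne r$ at $y$ would give a list $\mathcal L_{r'}$ disjoint from $\mathcal L_r$. Generic profiles near $y$ would then be accepted twice. Hence the output is unique.

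The mechanism is linear on each of finitely many closed cones covering $\mathbb R^n$, so it is continuous. The list is recovered as $\{\operatorname{sign}r(y):y\text{ generic}\}$. ∎

### 3.3 Instrument Mechanisms

We now give a supply of valid lists that includes the GRH mechanisms. Choose public vectors $z_i\in\mathbb R^p$, forming the rows of a matrix $Z$, and a vector $b\in\mathbb R^p$. Let
$$P=\Bigl\{a\in[-1,1]^N:\sum_i a_iz_i=b\Bigr\}.$$
A coordinate of $a$ is *fractional* if it lies in $(-1,1)$. We assume:

- **(I1)** The products $\det Z_B\det X_B$, over all $p$-sets $B$ with $\det Z_B\ne0$, are nonzero and have the same sign.
- **(I2)** $P$ is nonempty, and each vertex has exactly $p$ fractional coordinates.

For a vertex $a$, let $\sigma(a)$ be $a$ with its fractional coordinates replaced by zero. The corresponding $z_i$ are linearly independent, so $\sigma(a)$ is a certificate by (I1).

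**Theorem 6.** *Under (I1) and (I2), the certificates $\sigma(a)$ form a valid list. Its mechanism is GSP, and returns a fit for which some $a\in P$ has $a_i=\operatorname{sign}r_i$ whenever $r_i\ne0$.*

*Proof.* Let $\tau$ be a wall with zero set $A$ and with an extension in the list. By (I2), the face $\{a\in P:a_j=\tau_j\text{ for }j\notin A\}$ is an edge. Its two endpoints give all the extensions of $\tau$ in the list.

The direction $\kappa$ of the edge is the linear dependency among $(z_i)_{i\in A}$. By Cramer's rule and (I1), we can orient it so that $\kappa_k\lambda^A_k>0$ whenever $\kappa_k\ne0$. At the endpoint in direction $\pm\kappa$, the newly tight coordinate $k$ has $a_k=\pm\operatorname{sign}\kappa_k$. The two extensions thus lie on opposite sides, and $\operatorname{imb}(\tau)=0$.

The list is nonempty, so it remains to show that no generic $y$ is accepted twice. Suppose vertices $a\ne a'$ accept $y$, with bases $B\ne B'$ and residuals $r,r'$. Put $u=r-r'\in V$, $\delta=a-a'$ and $I=B\cap B'$. Then:

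- $\delta_iu_i\ge0$ for all $i$, with strict inequality on $B\setminus I$;
- $u_i=0$ on $I$;
- outside $I$, $u_i=0$ implies $\delta_i=0$.

Add to $u$ a small positive multiple of a vector of $V$ that agrees with $\delta$ on $I$. The result is a nonzero vector $X\beta$ with $\delta=DX\beta$, where $D$ is diagonal, nonnegative, and positive on $B$. Hence $Z^TDX\beta=Z^T\delta=0$. But $\det(Z^TDX)\ne0$ by the Cauchy–Binet formula and (I1), a contradiction. ∎

**Example 1 (GRH mechanisms).** Let $S_1,\dots,S_p$ be publicly separable. By [4, Proposition 5], any points chosen one from each of the convex hulls of $\{x_i:i\in S_t\}$ are affinely independent.

Let $z_i$ be the $t$-th unit vector for $i\in S_t$, and zero for all other agents. The products in (I1) are the determinants of transversals, ordered by $t$. They have one sign because the convex hulls are connected.

Take $b_t=|S_t|-2k_t+1$ with $k_t\in[|S_t|]$. By parity, each vertex has in $S_t$ exactly one zero, exactly $k_t-1$ entries $-1$, and otherwise entries $1$. So (I2) holds, and the $k_t$-th smallest residual in $S_t$ vanishes. These conditions determine the fit [4, Proposition 8], so we recover the main theorem of [4].

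**Example 2.** For $d=1$, (I1) holds for $z_i=w_i(\psi(x_i),1)$, with any weights $w_i>0$ and any nondecreasing $\psi$.

In any dimension, it holds for $z_i=w_i\bar x_i$. With $b=(1-2q)\sum_iz_i$ and $0<q<1$, the conclusion of Theorem 6 is the optimality condition of weighted quantile regression [14]. If (I2) fails, a small perturbation of $b$ serves as a tie-breaking rule.

Quantile regression is therefore GSP with suitable tie-breaking, contrary to the numerical example in [4, Appendix C]. This also follows from [4, Theorem 1], since the quantile loss is an $L_1$ loss plus a term affine in $\beta$.

## 4 Characterizing Strategyproof Mechanisms

### 4.1 Arbitrary Group Strategyproof Mechanisms

Theorem 2 has a converse with no further hypothesis.

**Theorem 7.** *A mechanism is GSP if and only if it is weakly continuous and selects from finitely many phantom functions. At most $3^n$ functions are needed.*

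*Proof.* Let $f$ be GSP. Weak continuity follows from (1) and Lemma 1, since $F$ is constant on $(-\infty,\ell]$ and on $[h,\infty)$.

Suppose $y$ and $y'$ have the same residual signs $\sigma$ and agree on $\sigma^0$. Then the boxes $f(y)+Q_\sigma$ and $f(y')+Q_\sigma$ intersect, so $f(y)=f(y')$ by Lemma 1. Hence on profiles with residual signs $\sigma$ we have $f(y)=\varphi_\sigma(y_{\sigma^0})$ for some function $\varphi_\sigma$. ∎

For $d=0$, the phantom functions can be taken to be the reports and Moulin's constant phantoms. For $d=1$, arbitrary functions already occur.

**Example 3.** Let $x=(0,1,2)$ and let $\psi:\mathbb R\to\mathbb R$ be any function. Return the line through $(0,y_1)$ with slope
$$\operatorname{med}\bigl(y_2-y_1,\ (y_3-y_1)/2,\ \psi(y_1)\bigr).$$
This is GSP by Lemma 1, and different functions $\psi$ give different mechanisms. By cardinality, no family with countably many real parameters contains all GSP mechanisms.

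### 4.2 Equivariant Mechanisms

Under equivariance the picture becomes finite. We need one analytic lemma.

**Lemma 8.** *Suppose $s:\mathbb R^n\to\mathbb R^n$ satisfies*
$$s(y+v)=s(y),\qquad y-s(y)\in V,\qquad |s_i(y+te_i)-s_i(y)|\le|t|$$
*for all $y$, $v\in V$, $i$ and $t$.*

*(a) If $s$ is continuous, then $\sum_i\partial_is_i=m$ almost everywhere.*

*(b) If the design is in general position, and $s$ is Lebesgue measurable or locally bounded, then $s$ is continuous.*

*Proof.* (a) Convolve $s$ with a smooth, even, compactly supported probability density, obtaining $\tilde s$. The first two properties are preserved. The Jacobian of $y\mapsto y-\tilde s(y)$ has image in $V$ and is the identity on $V$, so its trace is $p$. Thus $\sum_i\partial_i\tilde s_i=m$.

By the third property, $\partial_is_i$ exists almost everywhere and is the distributional derivative. Letting the density concentrate at zero proves (a).

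(b) Write $\Delta_hg(y)=g(y+h)-g(y)$. For any $p$-set $S$ and any $i$, we claim that, uniformly in $y$,
$$\Bigl(\prod_{j\in S}\Delta_{t_je_j}\Bigr)s_i=O\bigl(\max_j|t_j|\bigr).\tag{2}$$
For $i\in S$ this follows from the third property. For $i\notin S$, let $A=S\cup\{i\}$, and apply the operator to the identity $\sum_{j\in A}\lambda^A_js_j(y)=\langle\lambda^A,y\rangle$. The right side and all terms with $j\in S$ become $O(\max_j|t_j|)$. General position gives $\lambda^A_i\ne0$, which proves (2).

If $|S|<p$, any $h$ can be written as $v+\sum_{j\notin S}t_je_j$ with $v\in V$ and $t_j=O(\|h\|)$: choose $v$ to agree with $h$ on $S$. So on $V$-invariant functions, $\Delta_h$ is a sum of translates of operators $\Delta_{t_je_j}$ with $j\notin S$. Expand $p$ factors $\Delta_h$ in turn, each time avoiding the indices already used. By (2),
$$\Delta_h^p\,s=O(\|h\|)\quad\text{uniformly in }y.\tag{3}$$

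Suppose $s$ is measurable, and fix $R$. Choose $L$ so that $\{z:\|z\|\le R+p,\ \|s(z)\|>L\}$ has measure less than $1/p$ times that of the unit ball. For every $\|y\|\le R$, some $h$ in the unit ball then has $\|s(y+kh)\|\le L$ for $k=1,\dots,p$. Now (3) bounds $s(y)$. So in either case $s$ is locally bounded.

Finally, fix $y$ and a sequence $h_\nu\to0$. Along a subsequence, $s(y+kh_\nu)$ converges to a limit $a_k$ for every integer $k\ge0$. The sequence $(a_k)$ is bounded, and by (3) its $p$-th differences vanish. It is a bounded polynomial, hence constant. So $a_1=a_0=s(y)$, which proves continuity. ∎

We can now prove the main result.

**Theorem 9.** *For every design, the following are equivalent.*

*(i) $f$ is equivariant and GSP.*

*(ii) $f$ is equivariant, continuous and SP.*

*(iii) $f$ is continuous and interpolating.*

*(iv) $f$ is the certificate mechanism of a (unique) valid list.*

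*For designs in general position, they are also equivalent to:*

*(v) $f$ is equivariant, SP, and either measurable or locally bounded.*

*Proof.* Theorem 5 gives (iv)⇒(ii) and uniqueness, and Corollary 3 gives (iii)⇒(i). If $f$ is equivariant and SP, then by (1) its residual map satisfies the hypotheses of Lemma 8. Part (b) of that lemma gives (v)⇔(ii) in general position.

*(ii)⇒(iii).* By (1), $\partial_ir_i\ge0$ wherever it exists, and $\partial_ir_i=1$ wherever $r_i\ne0$. By Lemma 8(a), almost every profile has at most $m$ nonzero residuals. If it is also generic, the zero residuals form a basis. So the set of $y$ with $f(y)=F_B(y)$ for some $B$ is dense. It is closed by continuity.

*(i)⇒(iv).* Let $K=f^{-1}(0)$. By equivariance, each coset $y+V$ meets $K$ in exactly one point, namely $r(y)$. By Lemma 1, $K$ is a union of orthants $Q_\sigma$.

If $Q_\sigma\subseteq K$, then $\sigma^0$ contains a basis. Otherwise some nonzero $u\in V$ vanishes on $\sigma^0$, and both $\sigma$ and $\sigma+\varepsilon u$ lie in $K$ for small $\varepsilon$.

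Let $\mathcal L$ consist of the certificates with $Q_\sigma\subseteq K$. If $\sigma\in\mathcal L$ accepts $y$, then $\rho_{\sigma^0}(y)\in K$, so $\rho_{\sigma^0}(y)=r(y)$. For generic $y$, the zero set of $r(y)$ is independent and contains a basis. Hence exactly one member accepts $y$, namely $\operatorname{sign}r(y)$.

Let $\tau$ be a wall with an extension in $\mathcal L$, so that $Q_\tau\subseteq K$. Choose $y^*$ with sign vector $\tau$ that lies on only one of the hyperplanes $H_A$. Every member accepting $y^*$ has residual $y^*$ there, so it extends $\tau$. Thus only $\tau$ contributes to the jump in Lemma 4(a). That jump is zero, so $\operatorname{imb}(\tau)=0$. The list is valid, and $f$ is its mechanism. ∎

### 4.3 The Hypotheses Are Needed

The next two examples are equivariant and SP, but not GSP.

**Example 4 (degenerate design).** Let $x=(0,0,1,1)$. Return the line with value $y_1$ at $0$, and with value $y_3$ at $1$ if $y_2>y_1$ and $y_4$ otherwise. The mechanism is equivariant, measurable, locally bounded and SP. But agent 2 can change the outcome of agent 3 without changing her own.

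**Example 5 (no regularity).** Let $x=(-1,0,1,\theta)$ with $\theta$ transcendental. By the axiom of choice, the field $\mathbb R$ has a derivation $\partial$ with $\partial\theta=1$. Choose real numbers $a_i,b_i$ with $a_4=2$ and
$$\sum_ia_i(1,x_i,x_i^2)=(0,0,0),\qquad \sum_ib_i(1,x_i,x_i^2)=(0,-1,-2\theta).$$
Put $g_i(t)=a_i\,\partial t+b_it$, and return the line $\xi\mapsto\sum_i(\xi-x_i)g_i(y_i)$. This has the impartial form of [4, Theorem 11]: no agent affects her own outcome, so it is SP.

If $y_i=\alpha+\gamma x_i$, then $\sum_ig_i(y_i)=\gamma$ and $\sum_ix_ig_i(y_i)=-\alpha$. The mechanism is additive and fits such data exactly, so it is equivariant. It is not a certificate mechanism, since under such a mechanism some agent's outcome equals her report throughout a chamber. By Theorem 9, it is not GSP.

## 5 Efficiency of Strategyproof Mechanisms

Following [4], the *ratio* of $f$ is the least $c\in[1,\infty]$ such that $\|r(y)\|^2\le c\cdot\operatorname{dist}(y,V)^2$ for all $y$. It compares $f$ with ordinary least squares. The residuals of a certificate mechanism are exactly the points of its orthants, so the best ratio among certificate mechanisms is
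$$c^*(X)=\min_{\mathcal L\text{ valid}}\ \max_{\sigma\in\mathcal L}\ \max_{r\in Q_\sigma\setminus\{0\}}\frac{\|r\|^2}{\operatorname{dist}(r,V)^2}.$$
This finite minimum is optimal even against mechanisms with no equivariance or regularity.

**Theorem 10.** *For every design, the best ratio of a GSP mechanism is $c^*(X)$. For designs in general position, the best ratio of an SP mechanism is also $c^*(X)$.*

By [10], $c^*(X)\le d+2$. The second statement of the theorem cannot be extended to all designs.

**Proposition 11.** *There is a design on which some SP mechanism has ratio at most $\frac9{10}c^*(X)$.*

So resisting coalitions costs nothing in general position, but can cost efficiency otherwise. Both proofs are in Appendix A.

## 6 Discussion

We have described all GSP mechanisms, and listed the equivariant ones. The general description in Theorem 7 leaves the choice of a weakly continuous selection implicit, so it is less constructive than Theorem 9. Example 3 shows that any description must involve arbitrary functions.

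We have not classified the SP mechanisms that fail to be GSP. By Theorem 9 they are non-equivariant or discontinuous, and by Proposition 11 they can be useful. We also do not know the complexity of computing $c^*(X)$, or whether an instrument mechanism always attains it.

## Appendix A: Deferred Proofs

### A.1 Proof of Theorem 10

Let $f$ have finite ratio $c$. All its residuals lie in the closed cone
$$\Gamma=\{r:\|r\|^2\le c\operatorname{dist}(r,V)^2\}.$$
It suffices to find a valid list whose orthants lie in $\Gamma$.

Since $V$ is abelian, it carries a translation-invariant, finitely additive probability measure $\mu$ defined on all subsets [8]. Bounded functions can be integrated against $\mu$. We call a set *null* if its $\mu$-measure is zero, and reserve "almost every" for Lebesgue measure. A set with infinitely many disjoint translates is null. We use two observations.

**(O1)** *Let $g$ be a mechanism and let $r-r'\in V\setminus\{0\}$. Suppose $D\subseteq V$ satisfies $g(v+kr)=g(v+kr')=v$ for all $v\in D$ and all integers $k\ge1$. Then $D$ is null.*

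Indeed, $v$ and $v+k(r-r')$ cannot both lie in $D$, since they would both equal $g(v+kr)$. So the translates of $D$ by multiples of $r-r'$ are disjoint.

**(O2)** *Let a set $A_\sigma\subseteq V$ be given for each certificate. Suppose each chamber contains a profile $y$ such that the sets $A_\sigma$ with $\sigma$ accepting $y$ have null pairwise intersections, and have measures summing to at least $1$. Then for $v$ outside a null set, the list $\mathcal L_v=\{\sigma:v\in A_\sigma\}$ accepts every generic profile exactly once.*

Indeed, for each of the finitely many chambers, the number of accepting members is at most $1$ outside a null set, and has mean at least $1$.

**Case 1: $f$ is GSP.** For every sign vector $\sigma$, let
$$A_\sigma=\{v\in V: f=v\text{ on }v+Q_\sigma\}.$$
By (O1), $A_\sigma\cap A_{\sigma'}$ is null whenever some $r\in Q_\sigma$ and $r'\in Q_{\sigma'}$ differ by a nonzero element of $V$. This includes the case $\sigma=\sigma'$, and it includes any two distinct certificates accepting a common generic profile. So for $v$ outside a null set,
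$$K_v=\bigcup_{\sigma:\,v\in A_\sigma}Q_\sigma\subseteq\Gamma$$
meets every coset of $V$ at most once.

Fix a generic $y$, and partition $V$ into the sets $E_\sigma=\{v:\operatorname{sign}r(y+v)=\sigma\}$. Consider a nonempty part.

If $\sigma$ is a certificate, then it accepts $y$, and Lemma 1 gives $E_\sigma+F_{\sigma^0}(y)\subseteq A_\sigma$.

Otherwise $|\sigma^0|<p$. Choose $u\in V$ vanishing on $\sigma^0$ with $\|u\|>2\sqrt c\operatorname{dist}(y,V)$. Suppose $v$ and $v+ku$ both lie in $E_\sigma$, with $k\ge1$. The profiles $y+v$ and $y+v+ku$ then have the same fit, as in the proof of Theorem 7. Their residuals differ by $ku$, although each has norm at most $\sqrt c\operatorname{dist}(y,V)$. This is impossible, so $E_\sigma$ is null.

Thus (O2) applies. For some $v$, the set $K_v$ meets every coset at most once, and the closed set $K_v+V$ contains all generic profiles. So $K_v$ meets every coset exactly once. The equivariant mechanism whose residual at $y$ is the point of $K_v\cap(y+V)$ is GSP by Lemma 1. By Theorem 9 it is a certificate mechanism, and its residuals lie in $\Gamma$.

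**Case 2: $f$ is SP and the design is in general position.**

*Step 1: averaging.* Let $s(y)=\int r(y+v)\,d\mu(v)$. This map is locally bounded and satisfies the hypotheses of Lemma 8. So it is continuous, and $\sum_i\partial_is_i=m$ almost everywhere.

Let $\Omega_0$ be the set of generic $y$ at which this identity holds, and at which
$$F_B(y)_j\ne F_{B'}(y)_j\quad\text{for all distinct bases }B,B'\text{ and all }j\notin B\cup B'.\tag{4}$$
By general position, $F_B(y)_j$ depends on every coordinate in $B$, so (4) excludes only finitely many hyperplanes. Hence $\Omega_0$ is a $V$-invariant Borel set of full Lebesgue measure.

Fix $y\in\Omega_0$ and $\eta>0$. By (1), the difference quotients of $r_i$ in direction $e_i$ are nonnegative. They equal $1$ for steps of size at most $\eta$ from a point where $|r_i|>\eta$. Therefore
$$\sum_i\mu\{v:|r_i(y+v)|>\eta\}\le\sum_i\partial_is_i(y)=m.$$
On the other hand, $\langle\lambda^A,r(y+v)\rangle=\langle\lambda^A,y\rangle\ne0$ for every $(p+1)$-set $A$. So for small $\eta$, at least $m$ residuals exceed $\eta$ in absolute value for every $v$, and hence exactly $m$ do outside a null set. It follows that for every $\eta>0$, and for $v$ outside a null set, at least $p$ of the numbers $|r_i(y+v)|$ are at most $\eta$.

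*Step 2: passing to a limit.* The SP mechanisms with residuals in $\Gamma$ form a compact set under pointwise convergence. This follows from Tychonoff's theorem [13], since each value $f(y)$ ranges over a compact set and (1) is a closed condition. This compact set contains the translates $y\mapsto f(y+v)-v$.

For $y\in\Omega_0$ and $\eta>0$, consider the closed condition that at least $p$ residuals at $y$ have absolute value at most $\eta$. By Step 1, any finitely many such conditions hold for some translate. So a single SP mechanism $g$ with residuals in $\Gamma$ satisfies all of them. For each $y\in\Omega_0$, we therefore have $g(y)=F_B(y)$ for some basis $B$.

*Step 3: residual sizes do not matter.* Let $y,y'\in\Omega_0$ differ only in coordinate $j$. Suppose $g(y)=F_B(y)$, and that $y_j$ and $y'_j$ lie strictly on the same side of $g_j(y)$. Write $g(y')=F_{B'}(y')$. By (1), $g_j(y')=g_j(y)$. So $j\notin B\cup B'$ and $F_{B'}(y')_j=F_B(y')_j$. By (4), $B'=B$, and hence $g(y')=g(y)$.

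Let $\Omega$ be the set of $y$ such that, for all integers $k\ge1$ and all $J\subseteq N$, almost every point of the affine space $ky+\mathbb R^J$ lies in $\Omega_0$. For $J=\emptyset$ this means $ky\in\Omega_0$. By Fubini's theorem, $\Omega$ has full measure. It is $V$-invariant and closed under multiplication by positive integers.

For a certificate $\sigma$, let $A_\sigma$ be the set of $v\in V$ with $g(v+r')=v$ for almost every $r'\in Q_\sigma$, with respect to Lebesgue measure on the span of $Q_\sigma$.

Suppose $\sigma$ accepts $y\in\Omega$, and let $r=\rho_{\sigma^0}(y)\in\Omega$. For almost every $r'\in Q_\sigma$, changing $r$ to $r'$ one coordinate at a time visits only points of $\Omega_0$ with sign vector $\sigma$. Applying the first paragraph of this step along the path, in either direction, gives
$$g\bigl(v+\rho_{\sigma^0}(y)\bigr)=v\iff v\in A_\sigma.\tag{5}$$

*Step 4: extracting a list.* Fix $y\in\Omega$. By (5) for the profiles $ky$, and by (O1), the sets $A_\sigma$ with $\sigma$ accepting $y$ have null pairwise intersections. By Step 2 and (5), their translates $A_\sigma-F_{\sigma^0}(y)$ cover $V$.

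So (O2) gives a list $\mathcal L_v$ that accepts every generic profile exactly once. Its orthants lie in $\Gamma$, because $\Gamma$ is closed.

In general position the hyperplanes $H_A$ are distinct, and cones of distinct walls with the same zero set have disjoint relative interiors. So each wall cone contains a point that lies on only one hyperplane and in no other wall cone. By Lemma 4(a), every imbalance is zero. The list is valid. ∎

### A.2 Proof of Proposition 11

Take the vectors
$$g_1=(16,3,0),\quad g_2=(-4,4,0),\quad g_3=(-4,-4,0),\quad g_4=(16,-3,0),\quad g_5=(-15,0,6).$$
Add *padding* vectors of length at most $1$ to make the total sum zero. Then add opposite pairs of such vectors until the matrix $G$ with columns $g_i$ satisfies $GG^T=\gamma I$ for some $\gamma>0$.

The space $V=\ker G$ contains the all-ones vector, so it comes from a design with $d=n-4$. Moreover $\operatorname{dist}(r,V)^2=\|Gr\|^2/\gamma$.

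*An SP mechanism.* We specify a residual $r$ with $Gr=Gy$. Padding agents get residual zero. The third coordinate of $Gy$ then determines $r_5$, and $h=Gy-r_5g_5$ lies in the plane of $g_1,\dots,g_4$.

If $r_5\ge0$, write $h$ as a nonnegative combination of two cyclically consecutive vectors among $g_1,\dots,g_4$. If $r_5<0$, use a nonpositive combination. The coefficients are the residuals $r_1,\dots,r_4$.

Padding agents are fitted exactly, and agent 5 does not affect her own outcome. Agents $1,\dots,4$ do not affect $r_5$. With the other reports fixed, the condition of Lemma 1 holds in their four coordinates, so they cannot gain either. The mechanism is SP.

We claim that $\|Gr\|^2\ge20\|r\|^2$. By symmetry assume $r_5\ge0$, and write $h=(\xi,\zeta,0)$. Then
$$\|Gr\|^2-20r_5^2=16r_5^2+(\xi-15r_5)^2+\zeta^2\ \ge\ \begin{cases}\xi^2/16+\zeta^2,&\xi\ge0,\\ \xi^2+\zeta^2,&\xi\le0.\end{cases}$$
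Let $a,b\ge0$ be the two coefficients of $h$. The right side minus $20(a^2+b^2)$ is as follows.

| Case | Value |
|---|---|
| $h=ag_1+bg_4$ | $5a^2+14ab+5b^2$ |
| $h=ag_2+bg_3$ | $12a^2+12b^2$ |
| $h=ag_1+bg_2$ or $ag_4+bg_3$, with $4a\ge b$ | $5a^2+16ab-3b^2$ |
| $h=ag_1+bg_2$ or $ag_4+bg_3$, with $4a\le b$ | $245a^2-104ab+12b^2$ |

All four values are nonnegative: the third because $16ab\ge4b^2$, and the fourth because its discriminant is negative. So the ratio is at most $\gamma/20$.

*Certificate mechanisms.* The set $K$ of residuals of a certificate mechanism is a union of orthants. We find a nonzero $r\in K$ with $\|Gr\|^2\le18\|r\|^2$.

If a padding agent $i$ ever has a nonzero residual, then $e_i$ or $-e_i$ lies in $K$, and we are done. Assume this never happens.

Suppose an agent $j\in\{2,3\}$ has a residual of sign $\varepsilon\neq0$ at some profile, so that $\varepsilon e_j\in K$. At the profile $\varepsilon(e_j-\delta e_5)$, with small $\delta>0$, the third coordinate forces $r_5=-\varepsilon\delta$. By continuity, $r_j$ still has sign $\varepsilon$. Hence $r=\varepsilon(4e_j-e_5)\in K$, and $\|Gr\|^2=293<18\cdot17=18\|r\|^2$.

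Otherwise only agents $1,4,5$ ever have nonzero residuals. Since $g_1,g_4,g_5$ are linearly independent, $r=e_1-e_4$ lies in $K$, and $\|Gr\|^2=36=18\|r\|^2$.

Therefore $c^*(X)\ge\gamma/18$, and the SP mechanism above has ratio at most $\frac9{10}c^*(X)$. ∎
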